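\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sa}{^{(a)}}
\newcommand{\sab}{^{(b)}}
\newcommand{\am}{_m^{(a)}}
\newcommand{\bk}{_k^{(b)}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[$Q$-system and Pascal's rule]
{$Q$-system, Pascal's Rule, and Weight Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
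We give a short proof of the theorem of Kuniba and Nakanishi that the
$Q$-system of type $X_n$ has exactly one solution with the convergence
property, and that this solution is given by two explicit series,
which formally count the Bethe vectors of $XXZ$-type and of $XXX$-type.
The $Q$-system is replaced by a linear system whose solutions are
determined by a single value. Both series solve the linear system by
Pascal's rule, and the whole theorem follows. The proof uses no
residues, Lagrange inversion, or truncation, and it treats all $X_n$
at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

The $Q$-system is a family of recursion relations for the characters
of the Kirillov-Reshetikhin (KR) modules of $U_q(X_n^{(1)})$. It arose
together with a multiplicity formula for their tensor products,
suggested by counting the Bethe vectors of the $XXX$-type spin chains
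\cite{K,KR}. In \cite{HKOTY} the formula was derived from the
$Q$-system, an asymptotic condition, and Weyl group invariance.

Kuniba and Nakanishi \cite{KN} found a second formula, which gives
weight multiplicities and comes from the $XXZ$-type Bethe equation at
$q=0$. Their key theorem \cite[Theorem 5.3]{KN} says that the
$Q$-system has a unique solution with a natural convergence property,
and it expresses this solution by both kinds of counting numbers.
No Weyl group invariance is assumed. The purpose of this paper is to
prove that theorem by an elementary linear argument.

\subsection{The $Q$-system}

Let $X_n$ be a complex simple Lie algebra of rank $n$, with simple
roots $\alpha_a$, fundamental weights $\Lambda_a$, positive roots
$\Delta_+$, and Weyl group $\cW$. The invariant form is scaled so that
long roots have square length $2$, and $t_a=2/(\alpha_a|\alpha_a)$.
We work in $\bC[[y]]=\bC[[y_1,\dots,y_n]]$, where $y_a=e^{-\alpha_a}$.
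Its maximal ideal is denoted by $I$, and all limits are $I$-adic.

Put $H=\{1,\dots,n\}\times\{1,2,\dots\}$. We often abbreviate an
element of $H$ to one letter; thus $N_i$ means $N\am$ if $i=(a,m)$.
For $i=(a,m)$ and $j=(b,k)$, set
\begin{align}
\label{eq:G}
G_{ij}=G_{ji}&=(\alpha_a|\alpha_b)\min(t_bm,t_ak),\\
\label{eq:B}
B_{am,bk}&=2\min(t_bm,t_ak)-\min(t_bm,t_a(k+1))-\min(t_bm,t_a(k-1)).
\end{align}
Since $t_a(\alpha_a|\alpha_b)$ and $t_b(\alpha_a|\alpha_b)$ are Cartan
integers, $G_{ij}$ and $(\alpha_a|\alpha_b)B_{am,bk}$ are integers.
For fixed $(a,m)$, we have $B_{am,bk}=0$ when $k$ is large.

We consider two conditions on a family $(Q\am)_{(a,m)\in H}$ of
invertible elements of $\bC[[y]]$, with the convention $Q_0\sa=1$.

\smallskip
(Q-I) ($Q$-system) For every $(a,m)\in H$,
\begin{equation*}
(Q\am)^2=Q_{m+1}\sa Q_{m-1}\sa
+y_a^m(Q\am)^2\prod_{(b,k)\in H}(Q\bk)^{-(\alpha_a|\alpha_b)B_{am,bk}}.
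\end{equation*}

(Q-II) (convergence property) For every $a$, the sequence
$(Q\am)_{m\ge1}$ converges in $\bC[[y]]$.

\smallskip\noindent
Our series $Q$, $K$, $R$ are the normalized ones, which carry a tilde
in \cite{KN}.

\subsection{The series $K^\nu$ and $R^\nu$}

Let $L$ be the free abelian group with basis $(\delta_i)_{i\in H}$.
We write $\nu=\sum_i\nu_i\delta_i$ for its elements, and
$\cN\subset L$ for the set of those whose coordinates are all
nonnegative. For $\nu,N\in L$ and $j=(b,k)$, $l\in H$, put
\begin{gather}
\label{eq:P}
\gamma_j(\nu)=\sum_{m\ge1}\min(k,m)\,\nu_m\sab,\qquad
P_j=P_j(\nu,N)=\gamma_j(\nu)-\sum_{l\in H}G_{jl}N_l,\\
\label{eq:F}
F_{jl}=\delta_{jl}P_j+G_{jl}N_l,\qquad
H(N)=\{\,j\in H\mid N_j\ne0\,\}.
\end{gather}
For integers $x$ and $s$, the symbol $\binom{x}{s}$ stands for
$x(x-1)\cdots(x-s+1)/s!$ if $s\ge0$, and for $0$ if $s<0$.
For $\nu\in L$ and $N\in\cN$, the counting numbers of \cite{KR} and
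\cite{KN} are
\begin{align}
\label{eq:K}
K(\nu,N)&=\prod_{j\in H(N)}\binom{P_j+N_j}{N_j},\\
\label{eq:R}
R(\nu,N)&=\Bigl(\det_{j,l\in H(N)}F_{jl}\Bigr)
\prod_{j\in H(N)}\frac1{N_j}\binom{P_j+N_j-1}{N_j-1}.
\end{align}
Empty products and determinants are $1$. With
$w^N=\prod_{(a,m)}y_a^{mN\am}$, we form
\begin{equation}\label{eq:series}
K^\nu=\sum_{N\in\cN}K(\nu,N)\,w^N,\qquad
R^\nu=\sum_{N\in\cN}R(\nu,N)\,w^N.
\end{equation}
A monomial in $y$ equals $w^N$ for only finitely many $N$, so these
are elements of $\bC[[y]]$. Both have constant term $1$.

\begin{thm}[{\cite[Theorem 5.3, Corollary 5.5]{KN}}]\label{thm:main}
Exactly one family $(Q\am)_{(a,m)\in H}$ of invertible power series
satisfies {\rm(Q-I)} and {\rm(Q-II)}. For this family and every
$\nu\in L$,
\begin{equation}\label{eq:main}
\prod_{i\in H}Q_i^{\nu_i}=R^\nu=K^\nu/K^0.
\end{equation}
In particular, $Q_i=R^{\delta_i}=K^{\delta_i}/K^0$.
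\end{thm}

\begin{exmp}
For $A_1$ the solution is $Q_m=1+y+\dots+y^m$. Take $\nu=\delta_1$.
For $N=0$, $\delta_1$, $2\delta_1$, $\delta_2$, the number $R(\nu,N)$
is $1$, $1$, $-1$, $1$, respectively. Hence
$R^{\delta_1}\equiv1+y \bmod y^3$, as it should be.
\end{exmp}

\subsection{Formal completeness of the Bethe vectors}
\label{subsec:complete}

We record what Theorem \ref{thm:main} means for representations.
Nothing in this subsection is used in its proof. The denominator in
\eqref{eq:main} is identified by the following known result, for which
Appendix \ref{sec:denom} gives a short proof.

\begin{prop}[{\cite{HKOTY}, \cite[Proposition 5.10]{KN}}]
\label{prop:denom}
If $e^{\Lambda_a}Q_1\sa$ is $\cW$-invariant for every $a$, then
$K^0=\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})$.
\end{prop}

Let $W\am$ be the KR module with highest weight $m\Lambda_a$, viewed
as a $U_q(X_n)$-module, where $q$ is not a root of unity. Nakajima
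\cite{N} (simply laced case) and Hernandez \cite{H} (all $X_n$) proved
that the normalized characters $e^{-m\Lambda_a}\ch W\am$ satisfy (Q-I)
and (Q-II). So these are the series of Theorem \ref{thm:main}, as
conjectured in \cite{KN}. For $\nu\in L$ and a weight $\lambda$, put
\[
\wt\nu=\sum_{(a,m)}m\nu\am\Lambda_a,\qquad
\cN^\nu_\lambda=\Bigl\{\,N\in\cN\Bigm|
\wt\nu-\sum_{(a,m)}mN\am\alpha_a=\lambda\,\Bigr\}.
\]
Comparing coefficients in \eqref{eq:main}, and using Proposition
\ref{prop:denom} and the Weyl character formula for the second
equality below, one recovers the two completeness statements.

\begin{cor}
Let $\nu\in\cN$ and $W^\nu=\bigotimes_{i\in H}W_i^{\otimes\nu_i}$. Then
\[
\dim W^\nu_\lambda=\sum_{N\in\cN^\nu_\lambda}R(\nu,N),\qquad
[W^\nu:V_\lambda]=\sum_{N\in\cN^\nu_\lambda}K(\nu,N).
\]
In the first formula $\lambda$ is any weight. In the second, $\lambda$
is dominant and $V_\lambda$ is the irreducible $U_q(X_n)$-module with
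highest weight $\lambda$.
\end{cor}

The interpretation of $R(\nu,N)$ as a count of solutions of the Bethe
equation at $q=0$ is the subject of \cite[Sections 2 and 3]{KN}. It is
independent of Theorem \ref{thm:main}, and we do not revisit it.

\subsection{Method and earlier work}

The proof in \cite{KN} truncates $H$, introduces three systems of
coordinates related by biholomorphic maps, and evaluates the truncated
series by residues, starting from an identity of \cite{K,HKOTY}. It
then passes to the limit. The simplest earlier proof known to us is
that of Kuniba, Nakanishi, and Tsuboi \cite{KNT}; see also
\cite[Section 13]{KNS}. They solve a finite $Q$-system by multivariable
Lagrange inversion, and obtain $R^\nu$ by expanding a Jacobian into
principal minors. They then take a projective limit, single out a
canonical solution of the infinite system, and specialize the
variables. Their method applies to a wider class of systems, and it
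also yields a Jacobian formula for $K^0$. Di Francesco and Kedem
\cite{DK} factorize series related to $K^\nu$ in another way, by
summing over the $N\am$ successively in terms of a deformed
$Q$-system.

In each of these works the series is summed. We do not sum it.
We regard $K^\nu$, $R^\nu$, and $\prod_iQ_i^{\nu_i}$ as functions of
$\nu$ on the whole group $L$, and show that they solve one
\emph{linear} system, whose solutions are determined by their value at
$\nu=0$. Existence, uniqueness, and both formulae then follow
together.

Several ingredients are known. The recursion (L-I) below holds for the
$q$-analogue of the sums of $K(\nu,N)$ by \cite[Theorem 6.1]{HKOTY}.
For $R^\nu$, the instance $\nu=2\delta_i$ is \cite[Lemma 5.12]{KN},
which is proved there by Pascal's rule after an expansion into minors.
The equality $R^0=1$, with the proof we give, is
\cite[Proposition 4.1]{KN}. In the analogous problem with a single
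index, the identities $R^{\mu+\nu}=R^\mu R^\nu$ and
$K^{\mu+\nu}=K^\mu R^\nu$ are the Rothe-Hagen convolutions
\cite[Section 5.4]{GKP}, and proving such identities by Pascal's rule
and induction is classical (cf.\ \cite[Section 1.2.6]{Kn}). Mozgovoy
\cite[Section 7]{M} proves a product formula for $q$-fermionic forms
by showing that both sides obey a recursion which determines them.
What we add is Lemma \ref{lem:basic}, which lets the recursion and the
convergence property do all the work, and the determinant in Lemma
\ref{lem:det}, which lets one argument handle $K^\nu$ and $R^\nu$
together.

In Section \ref{sec:linear} we set up the linear system. In Section
\ref{sec:series} we check that $K^\nu$ and $R^\nu$ solve it, and in
Section \ref{sec:proof} we deduce Theorem \ref{thm:main}. These three
sections use no outside result. Statement numbers in \cite{KN} refer
to its arXiv version.

\section{Linear $Q$-system}\label{sec:linear}

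\subsection{Linearization}

Put $\delta_0\sa=0$. For $i=(a,m)\in H$, define elements of $L$ by
\begin{equation}\label{eq:vectors}
\ve_i=\delta\am-\delta_{m-1}\sa,\qquad
d_i=\ve\am-\ve_{m+1}\sa,\qquad
g_i=\sum_{(b,k)\in H}(\alpha_a|\alpha_b)B_{am,bk}\,\delta\bk.
\end{equation}
Thus $d_i=2\delta\am-\delta_{m-1}\sa-\delta_{m+1}\sa$, and the $\ve_i$
generate the group $L$.

\begin{defn}
A map $f:L\to\bC[[y]]$ is a \emph{solution of the linear $Q$-system}
if the following hold for every $\nu\in L$.

\smallskip
(L-I) $f(\nu)=f(\nu-d_i)+y_a^m f(\nu-g_i)$ for every $i=(a,m)\in H$.

(L-II) $\lim_{m\to\infty}f(\nu+\ve\am)=f(\nu)$ for every $a$.
\end{defn}

The solutions form a $\bC[[y]]$-module. If $f$ is a solution and
$\mu\in L$, then $\nu\mapsto f(\mu+\nu)$ is also a solution.

\begin{lem}\label{lem:linearize}
Let $(Q_i)_{i\in H}$ be any family of invertible power series, and put
$Q^\nu=\prod_iQ_i^{\nu_i}$. The family satisfies {\rm(Q-I)} and
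{\rm(Q-II)} if and only if $\nu\mapsto Q^\nu$ is a solution of the
linear $Q$-system.
\end{lem}

\begin{proof}
Dividing (Q-I) by $(Q\am)^2$, or (L-I) by $Q^\nu$, gives the same
equation $1=Q^{-d_i}+y_a^mQ^{-g_i}$. The condition (L-II) says that
$Q\am/Q_{m-1}\sa\to1$. Multiplication by an invertible series
preserves each $I^r$, so this is equivalent to $Q\am-Q_{m-1}\sa\to0$.
In the $I$-adic topology, the latter is equivalent to (Q-II).
\end{proof}

\subsection{Basic lemma}

\begin{lem}\label{lem:basic}
A solution $f$ of the linear $Q$-system with $f(0)=0$ vanishes
identically.
\end{lem}

\begin{proof}
We show by induction on $r$ that $f(L)\subset I^r$. This is trivial
for $r=0$. Assume it for $r$. Then the last term of (L-I) lies in
$I^{r+1}$, so (L-I) at the point $\nu+\ve\am$ gives
\[
f(\nu+\ve\am)\equiv f(\nu+\ve_{m+1}\sa)\mod I^{r+1}.
\]
Thus the class of $f(\nu+\ve\am)$ modulo $I^{r+1}$ does not depend on
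$m$. By (L-II), it is the class of $f(\nu)$. Since $\nu$ is arbitrary
and the $\ve\am$ generate $L$, the map $f$ is constant modulo
$I^{r+1}$. As $f(0)=0$, we get $f(L)\subset I^{r+1}$.
\end{proof}

\section{Generating series}\label{sec:series}

\subsection{Shifts of $P_j$}

\begin{lem}\label{lem:gamma}
For $i=(a,m)$ and $j=(b,k)$,
\[
\gamma_j(\ve_i)=
\begin{cases}1& b=a,\ k\ge m\\ 0&\text{otherwise,}\end{cases}
\qquad
\gamma_j(d_i)=\delta_{ij},\qquad
\gamma_j(g_i)=G_{ji}.
\]
\end{lem}

\begin{proof}
We have $\gamma_j(\ve_i)=\delta_{ab}(\min(k,m)-\min(k,m-1))$. This is
the first formula, and the second follows from it. For the third, put
$s_h=\min(t_bm,t_ah)-\min(t_bm,t_a(h-1))$ for $h\ge1$. Then $s_h=0$
for large $h$, and $B_{am,bh}=s_h-s_{h+1}$. Hence
$\sum_hB_{am,bh}\delta_h\sab=\sum_hs_h\ve_h\sab$, and the first
formula gives
$\gamma_j(g_i)=(\alpha_a|\alpha_b)(s_1+\dots+s_k)=G_{ji}$.
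\end{proof}

By \eqref{eq:P}, it follows that
\begin{equation}\label{eq:shift}
P_j(\nu-d_i,N)=P_j(\nu,N)-\delta_{ij},\qquad
P_j(\nu-g_i,N-\delta_i)=P_j(\nu,N).
\end{equation}

\subsection{Determinant expression}

For $p,s\in\bZ$, write $\br ps=\binom{p+s}{s}$. Pascal's rule reads
\begin{equation}\label{eq:pascal}
\br ps=\br{p-1}s+\br p{s-1}\qquad(p,s\in\bZ).
\end{equation}
We set $K(\nu,N)=R(\nu,N)=0$ for $N\in L\setminus\cN$.

\begin{lem}\label{lem:det}
For $\nu,N\in L$ and any finite set $J$ with $H(N)\subset J\subset H$,
\begin{align}
\label{eq:Kprod}
K(\nu,N)&=\prod_{j\in J}\br{P_j}{N_j},\\
\label{eq:Rdet}
R(\nu,N)&=\det_{j,l\in J}
\Bigl(\delta_{jl}\br{P_j-1}{N_j}+G_{jl}\br{P_j}{N_j-1}\Bigr).
\end{align}
\end{lem}

\begin{proof}
If $N_j<0$, the $j$th factor in \eqref{eq:Kprod} and the $j$th row in
\eqref{eq:Rdet} vanish. If $N_j=0$, that factor is $1$ and that row is
the $j$th unit vector, so $j$ can be deleted from $J$. We may therefore
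assume that $N\in\cN$ and $J=H(N)$. Then \eqref{eq:Kprod} is
\eqref{eq:K}. Since $\br{P_j-1}{N_j}=(P_j/N_j)\br{P_j}{N_j-1}$, the
$(j,l)$ entry in \eqref{eq:Rdet} equals $\br{P_j}{N_j-1}F_{jl}/N_l$.
Taking the common factors out of the rows and columns gives
\eqref{eq:R}.
\end{proof}

\subsection{Recursion relation}

\begin{prop}\label{prop:solutions}
The maps $\nu\mapsto K^\nu$ and $\nu\mapsto R^\nu$ are solutions of
the linear $Q$-system. Moreover, $R^0=1$.
\end{prop}

\begin{proof}
Let $Z$ stand for either $K$ or $R$.

(L-I). Fix $i=(a,m)$ and $N\in\cN$. We claim that
\begin{equation}\label{eq:coeff}
Z(\nu,N)=Z(\nu-d_i,N)+Z(\nu-g_i,N-\delta_i).
\end{equation}
Apply Lemma \ref{lem:det} with $J=H(N)\cup\{i\}$ to all three terms.
The $j$th factor of \eqref{eq:Kprod} and the $j$th row of
\eqref{eq:Rdet} depend on the arguments only through the pair
$(P_j,N_j)$. By \eqref{eq:shift}, this pair is the same in the three
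terms when $j\ne i$. When $j=i$, the three pairs have the form
\[
(p,s),\qquad(p-1,s),\qquad(p,s-1).
\]
By \eqref{eq:pascal}, the $i$th factor (or row) of the first term is
the sum of those of the other two. A product is linear in each factor
and a determinant is linear in each row, so \eqref{eq:coeff} holds.
Now multiply \eqref{eq:coeff} by $w^N$ and sum over $N\in\cN$. The
last term vanishes when $N_i=0$, so it sums to $y_a^mZ^{\nu-g_i}$.

(L-II). The number $Z(\nu,N)$ depends on $\nu$ only through the
$\gamma_j(\nu)$ with $j\in H(N)$. By Lemma \ref{lem:gamma}, we
therefore have $Z(\nu+\ve\am,N)=Z(\nu,N)$ unless $N_k\sa>0$ for some
$k\ge m$. In that case $y_a^m$ divides $w^N$. Hence
$Z^{\nu+\ve\am}\equiv Z^\nu \bmod y_a^m$.

Finally, let $\nu=0$ and $0\ne N\in\cN$. By \eqref{eq:P} and
\eqref{eq:F}, we have $\sum_{l\in H(N)}F_{jl}=\gamma_j(0)=0$ for every
$j\in H(N)$. So the determinant in \eqref{eq:R} vanishes, and $R^0=1$.
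\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $f$ be any solution of the linear $Q$-system. By Proposition
\ref{prop:solutions}, the map $\nu\mapsto f(\nu)-f(0)R^\nu$ is a
solution which vanishes at $0$. Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:key}
f(\nu)=f(0)\,R^\nu\qquad(\nu\in L).
\end{equation}
We apply this to three choices of $f$.

\subsection{Existence}
Take $f(\nu)=R^{\mu+\nu}$. Then \eqref{eq:key} says that
$R^{\mu+\nu}=R^\mu R^\nu$ for all $\mu,\nu\in L$. Hence the invertible
series $Q_i:=R^{\delta_i}$ satisfy $\prod_iQ_i^{\nu_i}=R^\nu$. By
Proposition \ref{prop:solutions} and Lemma \ref{lem:linearize}, they
satisfy (Q-I) and (Q-II).

\subsection{Uniqueness}
Let $(Q_i)$ be any family of invertible series satisfying (Q-I) and
(Q-II). By Lemma \ref{lem:linearize}, we may take
$f(\nu)=\prod_iQ_i^{\nu_i}$. Since $f(0)=1$, we obtain
$\prod_iQ_i^{\nu_i}=R^\nu$. In particular $Q_i=R^{\delta_i}$.

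\subsection{The second expression}
Take $f(\nu)=K^\nu$. Then $K^\nu=K^0R^\nu$, and $K^0$ is invertible.
This proves \eqref{eq:main}, and with it Theorem \ref{thm:main}. \qed

\begin{rem}
Theorem-Definition 1.3 of \cite{KN} also states the result for the
unnormalized series $e^{m\Lambda_a}Q\am$, with the factor $y_a^m$
removed from (Q-I). The two forms are equivalent because $\wt d_i=0$
and $\wt g_i=m\alpha_a$ for $i=(a,m)$. To see the latter, note that
$\gamma\bk(\nu)$ is the coefficient of $\Lambda_b$ in $\wt\nu$ when
$k$ is large. So Lemma \ref{lem:gamma} gives
$\wt g_i=m\sum_bt_b(\alpha_a|\alpha_b)\Lambda_b=m\alpha_a$.
\end{rem}

\appendix

\section{Proof of Proposition \ref{prop:denom}}\label{sec:denom}

The proofs in \cite{HKOTY,KN} identify $K^0$ with a Jacobian. Here we
compare coefficients directly. Let $(Q_i)$ be the family in Theorem
\ref{thm:main}, and put
\[
Q^\nu=\prod_iQ_i^{\nu_i},\qquad
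D=\prod_{\alpha\in\Delta_+}(1-e^{-\alpha}),\qquad
\rho=\sum_a\Lambda_a.
\]
For a nonzero $\beta=\sum_aM_a\alpha_a$ with $M_a\in\bZ_{\ge0}$, set
\[
\beta_a=t_a(\alpha_a|\beta),\qquad
\nu_\beta=\sum_a(\beta_a-1)\,\delta_1\sa\in L.
\]
Note that $\beta=\sum_a\beta_a\Lambda_a$.

\smallskip
\emph{Step 1. The coefficient of $e^{-\beta}$ in $K^{\nu_\beta}$ is
zero.} We use the familiar fact that $P_j$, for a longest string $j$,
is a coordinate of the weight. Let $N\in\cN$ satisfy $w^N=e^{-\beta}$,
that is, $\sum_kkN\bk=M_b$ for all $b$. Choose $i=(a,m)\in H(N)$ with
$m/t_a$ maximal. Then $\min(t_bm,t_ak)=t_ak$ for all $(b,k)\in H(N)$,
and so
\[
P_i(\nu_\beta,N)=\beta_a-1-\sum_bt_a(\alpha_a|\alpha_b)M_b=-1.
\]
Thus $K(\nu_\beta,N)$ contains the factor $\binom{N_i-1}{N_i}=0$.

\smallskip
\emph{Step 2. The coefficient of $e^{-\beta}$ in $DQ^{\nu_\beta}$ is
zero.} For $p\in\bZ^n$, let $h(p)$ be the coefficient of $e^{-\beta}$
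in $D\prod_b(Q_1\sab)^{p_b}$. Each $Q_1\sab$ has constant term $1$, so
$h$ is a polynomial in $p$ by the binomial series.

The series $\chi_b=e^{\Lambda_b}Q_1\sab$ is a Laurent polynomial.
Indeed, by $\cW$-invariance, each weight in it is conjugate to one of
the finitely many dominant weights $\le\Lambda_b$. Hence, if all
$p_b\ge0$, then $e^\rho D\prod_b\chi_b^{p_b}$ is a skew $\cW$-invariant
Laurent polynomial, and $h(p)$ is its coefficient at the weight
\[
\rho+\sum_bp_b\Lambda_b-\beta=\sum_b(1+p_b-\beta_b)\Lambda_b.
\]
Since $\sum_aM_a\beta_a/t_a=(\beta|\beta)>0$, there is an $a$ with
$\beta_a\ge1$. If $p_a=\beta_a-1$, the weight above is fixed by the
simple reflection $s_a$. So $h(p)=0$ whenever $p_a=\beta_a-1$ and all
the other $p_b$ are nonnegative. Being a polynomial, $h$ vanishes on
the whole hyperplane $p_a=\beta_a-1$. In particular, it vanishes at
$p=(\beta_b-1)_{b=1}^n$.

\smallskip
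\emph{Step 3.} Suppose that $K^0\ne D$, and let $ce^{-\beta}$
($c\ne0$) be a term of lowest total degree in $K^0-D$. We have
$\beta\ne0$, because $K^0$ and $D$ both have constant term $1$. By
Theorem \ref{thm:main},
\[
(K^0-D)\,Q^{\nu_\beta}=K^{\nu_\beta}-DQ^{\nu_\beta}.
\]
The coefficient of $e^{-\beta}$ on the left is $c$, since
$Q^{\nu_\beta}$ has constant term $1$. On the right it is $0$, by
Steps 1 and 2. This contradiction shows that $K^0=D$. \qed

\end{document}
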